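\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{opprob}{Open Problem}

\title{Hardness of increasing connectivity by deorienting arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To {\it deorient} an arc of a digraph is to allow its use in both directions. A smallest set of arcs whose deorientation makes a digraph strongly connected is characterized by the theorem of Lucchesi and Younger and can be found in polynomial time. Bang-Jensen, H\"orsch and Kriesell showed that the corresponding problem for $k$-vertex-connectivity is NP-hard for $k\geq 3$. They left open the complexity for $2$-vertex-connectivity, and for $k$-arc-connectivity for every $k\geq 2$. We settle all these cases: each of them is NP-complete and, unless P $=$ NP, has no polynomial-time approximation scheme. For $k=2$, this holds even for strongly connected orientations of cubic $3$-edge-connected graphs. The proof uses some tools from the treatment of such orientations by H\"orsch and Szigeti, who contract circuits and decompose along $3$-edge-cuts.
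\end{abstract}

\section{Introduction}

We study how many arcs of a directed graph must be made usable in both directions in order to reach a prescribed connectivity. We show that the classical polynomial algorithms for strong connectivity have no counterpart for any higher connectivity, unless P $=$ NP.

Let $G=(V,E)$ be an undirected graph. It is {\it cubic} if all its degrees equal $3$, and {\it $k$-edge-connected} if at least $k$ edges join $X$ to $V-X$ whenever $\emptyset\neq X\subsetneq V$. A {\it vertex cover} is a set of vertices that contains an end of every edge. The minimum size of a vertex cover is denoted by {\boldmath $\tau(G)$}.
\medskip

Let $D=(V,A)$ be a directed graph, or {\it digraph}. Parallel arcs are allowed and loops are not. For $X\subseteq V$, we write {\boldmath $d^-_D(X)$} and {\boldmath $d^+_D(X)$} for the numbers of arcs entering and leaving $X$, and {\boldmath $d_D(X)$} for their sum. We do not distinguish a vertex $v$ from the set $\{v\}$, and we call $d_D(v)$ the {\it degree} of $v$. Identifying the vertices of $X$ and discarding the loops gives the digraph {\boldmath $D/X$}. A set $Z$ {\it splits} $X$ if both $X\cap Z$ and $X-Z$ are nonempty. A {\it circuit} is a directed cycle. The digraph $D$ is {\it $k$-arc-connected} if $d^-_D(X)\geq k$ whenever $\emptyset\neq X\subsetneq V$, and {\it strongly connected} if this holds for $k=1$. It is {\it $k$-vertex-connected} if $|V|>k$ and deleting fewer than $k$ vertices always leaves a strongly connected digraph.

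{\it Deorienting} an arc means replacing it by an undirected edge. As far as connectivity is concerned, this is the same as adding an opposite arc. For $F\subseteq A$, we therefore let {\boldmath $D^F$} be obtained from $D$ by adding a new arc $vu$ for each arc $uv\in F$. We call $F$ a {\it $k$-deorientation} of $D$ if $D^F$ is $k$-arc-connected. For a fixed positive integer $k$, we consider the following problem.
\medskip

\noindent{\bf {\boldmath $k$}-ARC-DEORIENTATION}
\smallskip

\noindent Instance: A digraph $D=(V,A)$ and an integer $\ell$.
\smallskip

\noindent Question: Is there a set $F\subseteq A$ with $|F|\leq \ell$ such that $D^F$ is $k$-arc-connected?
\medskip

The problem {\bf {\boldmath $k$}-VERTEX-DEORIENTATION} is defined in the same way, with $D^F$ required to be $k$-vertex-connected.
\medskip

For $k=1$, both problems ask for a small set of arcs meeting all directed cuts. Lucchesi and Younger \cite{LY} found a min-max formula for this, and a polynomial algorithm can be found in the work of Frank \cite{F81}. Two other ways of reaching $k$-arc-connectivity are tractable for every $k$. A minimum number of arbitrary new arcs can be found by an algorithm of Frank \cite{F92}, and a minimum number of arcs to reverse can be found using the submodular flows of Edmonds and Giles \cite{EG}. For deorientations, less is known. In partial answer to a question from the monograph of Bang-Jensen and Gutin \cite{BG}, the following was proved by Bang-Jensen, H\"orsch and Kriesell \cite{BHK}.

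\begin{theo}\label{bhk}
For every $k\geq 3$, $k$-VERTEX-DEORIENTATION is NP-hard.
\end{theo}

For $k$-arc-connectivity, they point out a $2$-approximation algorithm and record that the complexity is unknown. They prove hardness for two related problems. In the first, each pair of vertices has its own connectivity requirement. In the second, the input is undirected, and as many edges as possible are to be oriented while keeping $2$-arc-connectivity. To our knowledge, $k$-ARC-DEORIENTATION has remained open for every $k\geq 2$, and so has $2$-VERTEX-DEORIENTATION.
\medskip

We settle all these cases. We begin with $k=2$, where a very restricted class of digraphs suffices.

\begin{theo}\label{two}
Both $2$-ARC-DEORIENTATION and $2$-VERTEX-DEORIENTATION are NP-complete for strongly connected orientations of cubic $3$-edge-connected graphs.
\end{theo}

For larger $k$, it is also hard to raise the arc-connectivity by just one.

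\begin{theo}\label{allk}
For every $k\geq 2$, $k$-ARC-DEORIENTATION is NP-complete for $(k-1)$-arc-connected digraphs.
\end{theo}

Together with Theorem \ref{bhk}, this completes the classification.

\begin{coro}
If P $\neq$ NP, then each of $k$-ARC-DEORIENTATION and $k$-VERTEX-DEORIENTATION is solvable in polynomial time if and only if $k=1$.
\end{coro}

Our reductions also limit how well the minimum size of $F$ can be approximated.

\begin{theo}\label{apx}
There is an absolute constant $\varepsilon>0$ such that, unless P $=$ NP, none of the problems in Theorems \ref{two} and \ref{allk} has a polynomial-time $(1+\varepsilon)$-approximation algorithm for its minimization version.
\end{theo}

Some of our tools come from the work of H\"orsch and Szigeti \cite{HS} on orientations of $3$-edge-connected graphs. They call an arc {\it deletable} if the digraph is strongly connected without it. A $2$-deorientation is thus a set $F$ for which all arcs of $D^F$ are deletable. They observe that in a strongly connected orientation, each $3$-edge-cut has one arc that points against the other two, and that this arc is not deletable. They obtain deletable arcs by contracting circuits and arranging that in the contracted digraph, $3$-edge-cuts are the only obstruction. Solutions for the two sides of a $3$-edge-cut are then glued together.

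We use similar steps to verify our hard instances. In each $3$-edge-cut, one of the two arcs with the same direction has to be deoriented, which is a vertex cover constraint. By contracting circuits and gluing, we show that in our instances the other cuts cause no further cost. The cuts around single vertices put every arc into at most two constraints, and this is too little for hardness. The new ingredient is a gadget with nested $3$-edge-cuts that puts an arc into three constraints. The third one is passed to the rest of the digraph through the non-deletable arc of the outer cut. Vertex cover and $3$-edge-cuts also underlie the reduction for undirected inputs in \cite{BHK}, but there the orientation is part of the solution.
\medskip

Section \ref{prem} collects known results and some simple facts. In Section \ref{cuts}, we show how $2$-deorientations behave with respect to $3$-edge-cuts and contracted circuits. Theorem \ref{two} is proved in Section \ref{cubic}, and Theorems \ref{allk} and \ref{apx} are proved in Section \ref{higher}. Section \ref{conc} lists some remaining questions.

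\section{Preliminaries}\label{prem}

We first state the results from the literature that we need. We then prove two auxiliary facts and describe the operation from which our digraphs are built.

\subsection{Previous results}

The graphs in this part are simple. The first result is due to Petersen \cite{P}.

\begin{theo}\label{pet}
A perfect matching exists in each graph that is cubic and $2$-edge-connected.
\end{theo}

Our reductions start from the vertex cover problem. The next result holds even for planar graphs, see Mohar \cite{M}.

\begin{theo}\label{vc}
Given a cubic $2$-edge-connected graph $G$ and an integer $t$, it is NP-complete to decide whether $\tau(G)\leq t$.
\end{theo}

For Theorem \ref{apx}, we use a result of Alimonti and Kann \cite{AK}.

\begin{theo}\label{ak}
There is a constant {\boldmath $\varepsilon_0$} $>0$ such that, unless P $=$ NP, no polynomial algorithm finds a vertex cover of size at most $(1+\varepsilon_0)\tau(G)$ in every cubic graph $G$.
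\end{theo}

\subsection{Preparatory results}

We need Theorem \ref{ak} for $2$-edge-connected graphs. This follows from the standard device of subdividing every edge twice, which goes back to Poljak \cite{Po}.

\begin{prop}\label{ak2}
Unless P $=$ NP, no polynomial algorithm finds a vertex cover of size at most $(1+\frac{\varepsilon_0}{4})\tau(G)$ in every simple cubic $2$-edge-connected graph $G$.
\end{prop}

\begin{proof}
Suppose that such an algorithm exists, and let $H$ be a simple cubic graph with $m$ edges. We find a vertex cover of $H$ of size at most $(1+\varepsilon_0)\tau(H)$. As components can be treated separately, we may assume that $H$ is connected.

We construct a graph $G$. For each $u\in V(H)$, take two vertices $u_1$ and $u_2$. For each edge $e=uv$ of $H$, add a cycle $e^u_1e^v_1e^u_2e^v_2$ on four new vertices, and the edges $u_ie^u_i$ and $v_ie^v_i$ for $i=1,2$. Then $G$ is simple, cubic and connected. The three edges of $H$ at $u$ give three edge-disjoint paths between $u_1$ and $u_2$. Hence every edge of $G$ lies in a cycle, and $G$ is $2$-edge-connected.

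Given a vertex cover $U$ of $H$, take $u_1$ and $u_2$ for all $u\in U$. Further, write each edge as $e=uv$ with $u\in U$, and take $e^v_1$ and $e^v_2$. This shows that $\tau(G)\leq 2\tau(H)+2m$.

Conversely, let $W$ be a vertex cover of $G$. Choose $i$ such that at most $|W|/2$ vertices of $W$ have index $i$. For each edge $e=uv$, the set $W$ contains one of $e^u_i$ and $e^v_i$, and it contains both if $u_i,v_i\notin W$. Take all $u$ with $u_i\in W$, and one end of each edge of $H$ that is still uncovered. This is a vertex cover of $H$ of size at most $|W|/2-m$. If $W$ is the output of the algorithm, its size is at most $\tau(H)+\frac{\varepsilon_0}{4}(\tau(H)+m)$. As $m\leq 3\tau(H)$, the statement follows from Theorem \ref{ak}.
\end{proof}

The next fact lets us treat the two problems of Theorem \ref{two} at once.

\begin{prop}\label{arcvertex}
Let $D=(V,A)$ be an orientation of a cubic graph with $|V|\geq 4$ and let $F\subseteq A$. Then $D^F$ is $2$-vertex-connected if and only if it is $2$-arc-connected.
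\end{prop}

\begin{proof}
Every $2$-vertex-connected digraph is $2$-arc-connected. Now suppose that $D^F$ is $2$-arc-connected and that $D^F-u$ is not strongly connected for some $u\in V$. Then $V-u$ has a partition into nonempty sets $Z$ and $Z'$ such that $D^F$ has no arc from $Z'$ to $Z$. So $D^F$ has two arcs from $u$ to $Z$ and two arcs from $Z'$ to $u$. No two of these four arcs are opposite to each other, hence they come from four distinct arcs of $D$. This contradicts $d_D(u)=3$.
\end{proof}

\subsection{Extensions}

Let $v$ be a vertex of degree $t\geq 3$ in a digraph $D$. An {\it extension of $D$ at $v$} is obtained by replacing $v$ by a circuit of length $t$, each vertex of which takes over one of the arcs incident to $v$. The old arcs keep their directions and their names, so $A(D)$ is a subset of the new arc set. This is a directed form of the cubic extension in \cite{HS}. It will be important that we also apply it to vertices of degree $3$.

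\begin{prop}\label{ext}
Let $D'$ be an extension of $D$ at $v$.
\begin{itemize}
\item[(a)] If $D$ is strongly connected, then so is $D'$.
\item[(b)] If $d_D(v)=3$ and the underlying graph of $D$ is $3$-edge-connected, then so is the underlying graph of $D'$.
\end{itemize}
\end{prop}

\begin{proof}
Let $K$ be the new circuit and let $\emptyset\neq Z\subsetneq V(D')$. If $Z$ does not split $V(K)$, its cut is also a cut of $D$. So suppose that it does. Then an arc of $K$ enters $Z$, which proves (a). For (b), we may assume by complementation that $Z$ contains exactly one vertex $z$ of $K$. If $Z=\{z\}$, then $d_{D'}(Z)=3$. Otherwise $Z-z$ is nonempty and does not split $V(K)$, so $d_{D'}(Z)\geq d_{D'}(Z-z)+2-1\geq 4$.
\end{proof}

\section{Deorientations and 3-edge-cuts}\label{cuts}

This section provides the tools for verifying that a set of arcs is a $2$-deorientation. We first treat a class of digraphs in which only the cuts around vertices of degree $3$ matter. We then show how to pass from a digraph to its extensions.

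\subsection{A class of 2-deorientations}

Let $D$ be strongly connected and let $X$ be a vertex set with $d_D(X)=3$. Exactly two of the three arcs of this cut have the same direction. We call the set of these two arcs the {\it pair} of $X$ and denote it by {\boldmath $P(X)$}.

\begin{prop}\label{nec}
Every $2$-deorientation of a strongly connected digraph $D$ meets $P(X)$ for all $X$ with $d_D(X)=3$.
\end{prop}

\begin{proof}
If $F\cap P(X)=\emptyset$, then only one arc of $D^F$ crosses the cut in the direction opposite to $P(X)$.
\end{proof}

The argument for the following partial converse resembles the proof in \cite{HS} that matchings of essentially $4$-edge-connected graphs can be made deletable. There, the arc-disjoint paths are supplied by a well-balanced orientation of the contracted graph. In our application they will be explicit.

\begin{lemma}\label{hub}
Let $D=(V,A)$ be a strongly connected digraph and let $r\in V$ be such that $D-r$ contains no circuit. Suppose that each $z\in V-r$ has degree $3$ and satisfies the following:
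\begin{itemize}
\item[(a)] if $d^-_D(z)=2$, there are two arc-disjoint directed paths from $r$ to $z$,
\item[(b)] if $d^+_D(z)=2$, there are two arc-disjoint directed paths from $z$ to $r$.
\end{itemize}
Then every set $F\subseteq A$ that meets $P(z)$ for all $z\in V-r$ is a $2$-deorientation of $D$.
\end{lemma}

\begin{proof}
We have to show that $d^-_{D^F}(Z)\geq 2$ and $d^+_{D^F}(Z)\geq 2$ for all nonempty $Z\subseteq V-r$. Reversing all arcs preserves the assumptions, so it suffices to prove the first inequality.

As $D-r$ contains no circuit, some $z\in Z$ has no out-neighbor in $Z$ in the digraph $D$. If $d^-_D(z)=2$, then $d^-_D(Z)\geq 2$ by (a). Otherwise, $P(z)$ consists of the two arcs leaving $z$, and both of them leave $Z$. One of them is in $F$, so $d^-_{D^F}(Z)\geq d^-_D(Z)+1\geq 2$.
\end{proof}

\subsection{Gluing along 3-edge-cuts}

The two sides of a $3$-edge-cut can be checked separately.

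\begin{lemma}\label{glue}
Let $D=(V,A)$ be a digraph, $F\subseteq A$ and $X\subseteq V$ with $d_D(X)=3$. If $D^F/X$ and $D^F/(V-X)$ are $2$-arc-connected, then so is $D^F$.
\end{lemma}

\begin{proof}
Let $H=D^F$. By assumption, every nonempty subset of $X$ or of $V-X$ is entered by at least two arcs of $H$ and left by at least two arcs of $H$. Suppose that $d^-_H(Z)\leq 1$ for some $\emptyset\neq Z\subsetneq V$. Then both $Z$ and $V-Z$ meet both $X$ and $V-X$.

The number of arcs of $H$ between $Z\cap X$ and $Z-X$, in either direction, is
\[
d^-_H(Z\cap X)+d^-_H(Z-X)-d^-_H(Z)\geq 2+2-1=3.
\]
Each arc of $D$ gives rise to at most two arcs of $H$. Hence at least two arcs of $D$ between $X$ and $V-X$ have both ends in $Z$. Since $d^+_H(V-Z)\leq 1$, the same count with out-degrees shows that at least two of them have both ends in $V-Z$. This contradicts $d_D(X)=3$.
\end{proof}

\subsection{Uncontracting circuits}

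We first show that an extension at a vertex of degree $3$ creates only the three obvious new constraints.

\begin{lemma}\label{triangle}
Let $D'$ be an extension of a strongly connected digraph $D$ at a vertex $v$ of degree $3$, and let $F\subseteq A(D')$. If $F\cap A(D)$ is a $2$-deorientation of $D$ and $F$ meets the pairs of the three new vertices, then $F$ is a $2$-deorientation of $D'$.
\end{lemma}

\begin{proof}
Let $X$ be the set of new vertices, $Q=D'/(V(D')-X)$ and $F'=F\cap A(Q)$. As $D'/X=D$, by Lemma \ref{glue} it suffices to show that $Q^{F'}$ is $2$-arc-connected.

By Proposition \ref{ext}(a), $Q$ is a strongly connected orientation of $K_4$. The pair of its contracted vertex is the pair of $v$ in $D$, which meets $F$ by Proposition \ref{nec}. So $F'$ meets the pairs of all four vertices of $Q$, and all in-degrees and out-degrees in $Q^{F'}$ are at least $2$. It remains to consider a set $Z$ of two vertices with $d^-_Q(Z)=1$. Three arcs of $Q$ leave $Z$, so two of them have the same tail $z$. These form $P(z)$. One of them is in $F'$, so $d^-_{Q^{F'}}(Z)\geq 2$.
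\end{proof}

For a vertex of large degree, we deorient all arcs of the new circuit but one.

\begin{lemma}\label{long}
Let $D'$ be an extension of $D$ at a vertex $r$, with new circuit $K=r_1r_2\ldots r_Nr_1$. Suppose that $D'-A(K)$ contains a directed path from $r_1$ to $r_N$. If $F$ is a $2$-deorientation of $D$, then $F'=F\cup (A(K)-\{r_Nr_1\})$ is a $2$-deorientation of $D'$.
\end{lemma}

\begin{proof}
Let $H=(D')^{F'}$ and $\emptyset\neq Z\subsetneq V(H)$. As $H/V(K)=D^F$, we may assume that $Z$ splits $V(K)$. The given path from $r_1$ to $r_N$, followed by the added arcs $r_Nr_{N-1},\ldots,r_2r_1$, is a closed directed walk in $H$. It visits all vertices of $K$ and uses no arc of $K$. Both this walk and $K$ enter $Z$, so $d^-_H(Z)\geq 2$.
\end{proof}

\section{Cubic case}\label{cubic}

We now prove Theorem \ref{two}. We describe the construction and check that it gives a digraph of the required type. We then translate solutions in each of the two directions.

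\subsection{The construction}\label{constr}

Let $G$ be a simple cubic $2$-edge-connected graph on $n$ vertices. By Theorem \ref{pet}, it has a perfect matching {\boldmath $M$}, and one can be found in polynomial time. The components of $G-M$ are cycles. We orient each of them as a circuit and write {\boldmath $v^+$} and {\boldmath $v^-$} for the successor and the predecessor of a vertex $v$. The edge of $M$ incident to $v$ is denoted by {\boldmath $e(v)$}. The construction has three steps.
\medskip

First, we define a digraph {\boldmath $D_0$}. It has a vertex $r$, three vertices $v,x_v,y_v$ for each $v\in V(G)$, and a vertex $w_e$ for each $e\in M$. For each $v\in V(G)$, it has the arcs
\[
a_v=vw_{e(v)},\qquad b_v=vx_v,\qquad c_v=y_vv,\qquad f_v=y_{v^+}x_v,\qquad ry_v,\qquad x_vr.
\]
For each $e\in M$, it has the arc $w_er$. All vertices other than $r$ have degree $3$. The vertex $r$ has out-degree $n$ and in-degree $\frac32 n$.
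\medskip

Second, let {\boldmath $N$} $=\frac52 n$ and let {\boldmath $D_1$} be an extension of $D_0$ at $r$ with new circuit {\boldmath $K$} $=r_1\ldots r_Nr_1$. We let $r_1,\ldots,r_n$ take over the arcs leaving $r$, and $r_{n+1},\ldots,r_N$ the arcs entering $r$. We also fix a vertex {\boldmath $s$} of $G$ and require that $r_1y_s$ and $x_sr_N$ are arcs of $D_1$. A long circuit plays the same connecting role in the NP-completeness proof of \cite{HS}.
\medskip

Third, we perform two extensions for each $v\in V(G)$. We replace $v$ by a circuit $v_1v'v_5v_1$ such that $c_v$ enters $v_1$, $b_v$ leaves $v'$ and $a_v$ leaves $v_5$. We then replace $v'$ by a circuit $v_2v_3v_4v_2$ such that the arc from $v_1$ enters $v_2$, the arc to $v_5$ leaves $v_3$, and $b_v$ leaves $v_4$. The resulting digraph is {\boldmath $D$}, see Figure \ref{gadget}. It has $10n$ vertices.

\begin{figure}[h]
\centering
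\begin{tikzpicture}[>=stealth,vx/.style={circle,draw,inner sep=0pt,minimum size=8mm,font=\small}]
\node[vx] (y) at (-2,0) {$y_v$};
\node[vx] (v1) at (0,0) {$v_1$};
\node[vx] (v2) at (1.7,0) {$v_2$};
\node[vx] (v3) at (2.55,1.4) {$v_3$};
\node[vx] (v4) at (3.4,0) {$v_4$};
\node[vx] (v5) at (0,1.4) {$v_5$};
\node[vx] (x) at (5.4,0) {$x_v$};
\node[vx] (yy) at (7.2,0) {$y_{v^+}$};
\node[vx] (w) at (-2,1.4) {$w_{e(v)}$};
\draw[->] (y) -- node[above,pos=.35]{$c_v$} (v1);
\draw[->] (v1) -- (v2);
\draw[->] (v2) -- (v3);
\draw[->] (v3) -- (v4);
\draw[->] (v4) -- (v2);
\draw[->] (v3) -- (v5);
\draw[->] (v5) -- node[right]{$g_v$} (v1);
\draw[->] (v5) -- node[above,pos=.65]{$a_v$} (w);
\draw[->] (v4) -- node[above,pos=.65]{$b_v$} (x);
\draw[->] (yy) -- node[above]{$f_v$} (x);
\draw[->] (yy) -- node[above]{$c_{v^+}$} (8.6,0);
\draw[->,dashed] (-2,-1.2) -- (y);
\draw[->,dashed] (7.2,-1.2) -- (yy);
\draw[->,dashed] (x) -- (5.4,-1.2);
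\draw[->,dashed] (w) -- (-2,2.6);
\draw[dotted,thick,rounded corners] (-0.7,-0.7) rectangle (4.1,2.1);
\end{tikzpicture}
\caption{The part of $D$ belonging to a vertex $v$ of $G$. The dotted line surrounds $X_v$. Dashed arcs have their other end on $K$.}\label{gadget}
\end{figure}

We put {\boldmath $g_v$} $=v_5v_1$, {\boldmath $X_v$} $=\{v_1,\ldots,v_5\}$ and {\boldmath $Y_v$} $=\{v_2,v_3,v_4\}$.

\begin{lemma}\label{type}
$D$ is a strongly connected orientation of a cubic $3$-edge-connected graph.
\end{lemma}

\begin{proof}
All degrees are $3$ by construction. Every vertex of $D_0$ lies on a circuit $ry_vvx_vr$ or $ry_vvw_{e(v)}r$, so $D_0$ is strongly connected. By Proposition \ref{ext}(a), so are all digraphs occurring in the construction.

By Proposition \ref{ext}(b), it remains to show that $d_{D_1}(Z)\geq 3$ whenever $\emptyset\neq Z\subsetneq V(D_1)$. Let $R=V(D_1)-V(K)$. The underlying graph of $D_1-V(K)$ arises from $G$ by subdividing every edge at least once, so it is $2$-edge-connected. The $N$ arcs between $R$ and $V(K)$ match the subdivision vertices to the vertices of $K$.

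If $Z$ splits both $R$ and $V(K)$, then $d_{D_1}(Z)\geq 4$. If it splits neither, then $d_{D_1}(Z)=N$. Otherwise, by complementation, we may assume that $Z$ is a proper subset of $R$ or of $V(K)$. Then two arcs inside that part belong to the cut. If $Z$ contains a vertex of $K$ or a subdivision vertex, an arc between $R$ and $V(K)$ is a third one. In the remaining case $Z\subseteq V(G)$. No two of these vertices are adjacent in $D_1$, so $d_{D_1}(Z)=3|Z|$.
\end{proof}

Let {\boldmath $\mathcal{L}$} consist of the one-element subsets of $V(D)$ and the sets $X_v$ and $Y_v$ for $v\in V(G)$. We have $d_D(X)=3$ for all $X\in\mathcal{L}$. For $v\in V(G)$, the pairs are
\begin{align*}
P(X_v)&=\{a_v,b_v\}, & P(x_v)&=\{b_v,f_v\}, & P(y_v)&=\{f_{v^-},c_v\},\\
P(v_1)&=\{c_v,g_v\}, & P(v_5)&=\{g_v,a_v\}, & P(Y_v)&=\{v_3v_5,b_v\},\\
P(v_2)&=\{v_4v_2,v_1v_2\}, & P(v_3)&=\{v_3v_5,v_3v_4\}, & P(v_4)&=\{v_4v_2,b_v\}.
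\end{align*}
For $e=uv\in M$, we have $P(w_e)=\{a_u,a_v\}$. Finally, $P(r_i)$ consists of the arc at $r_i$ that is not in $K$, together with $r_ir_{i+1}$ if $i\leq n$ and with $r_{i-1}r_i$ if $i>n$.

The arc $a_v$ represents the vertex $v$. An edge of $M$ is represented by a single pair. An edge $vv^+$ is represented by the five pairs of consecutive arcs in the sequence
\begin{equation}\label{seq}
a_v,\ b_v,\ f_v,\ c_{v^+},\ g_{v^+},\ a_{v^+}.
\end{equation}
We set {\boldmath $\gamma$} $=4n+N-1=\frac{13}{2}n-1$.

\subsection{From deorientation to vertex cover}

In this direction only the pairs are used, which will be useful again in Section \ref{higher}.

\begin{lemma}\label{tocover}
Let $F\subseteq A(D)$ meet $P(X)$ for all $X\in\mathcal{L}$. Then a vertex cover of $G$ of size at most $|F|-\gamma$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
For $v\in V(G)$, let $B_v=\{b_v,f_v,c_{v^+},g_{v^+}\}$. This set is the union of two disjoint pairs, so $|F\cap B_v|\geq 2$. Let
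\[
U=\{v\in V(G): |F\cap (B_v\cup\{a_v\})|\geq 3\}.
\]
In particular, $v\in U$ whenever $a_v\in F$.

\begin{claim}
$U$ is a vertex cover of $G$.
\end{claim}

\begin{proof}
For $e=uv\in M$, the set $F$ meets $P(w_e)=\{a_u,a_v\}$, so $u\in U$ or $v\in U$. Now consider an edge $vv^+$. We are done if $a_v\in F$ or $a_{v^+}\in F$. Otherwise, the first, third and fifth pair in \eqref{seq} show that $F$ contains $b_v$, one of $f_v$ and $c_{v^+}$, and $g_{v^+}$. Hence $v\in U$.
\end{proof}

The sets $B_v\cup\{a_v\}$, $P(v_2)$ and $P(v_3)$ for $v\in V(G)$, and the sets $P(r_i)$ for $i\neq n$, are pairwise disjoint. Therefore
\[
|F|\geq (2n+|U|)+n+n+(N-1)=|U|+\gamma.\qedhere
\]
\end{proof}

\subsection{From vertex cover to deorientation}

In this direction all cuts have to be controlled. We start in the contracted digraph $D_0$ and restore the circuits one at a time.

\begin{lemma}\label{todeor}
If $U$ is a vertex cover of $G$, then $D$ has a $2$-deorientation of size $|U|+\gamma$.
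\end{lemma}

\begin{proof}
Let $F$ consist of the following arcs:
\begin{itemize}
\item $a_v$, $f_v$ and $g_{v^+}$ for all $v\in U$,
\item $b_v$ and $c_{v^+}$ for all $v\in V(G)-U$,
\item $v_3v_5$ and $v_4v_2$ for all $v\in V(G)$,
\item all arcs of $K$ except $r_Nr_1$.
\end{itemize}
Then $|F|=3|U|+2(n-|U|)+2n+N-1=|U|+\gamma$.

\begin{claim}\label{meets}
$F$ meets $P(X)$ for all $X\in\mathcal{L}$.
\end{claim}

\begin{proof}
Consider the sequence \eqref{seq} for some $v$. If $v\in U$, then $F$ contains its first, third and fifth arc. If $v\notin U$, then $v^+\in U$, and $F$ contains its second, fourth and sixth arc. As $v$ ranges over $V(G)$, this deals with the pairs of all sets $X_v$ and all vertices $x_v,y_v,v_1,v_5$. The pairs $P(w_e)$ are met because $U$ covers $M$. Each of the pairs of $Y_v,v_2,v_3$ and $v_4$ contains $v_3v_5$ or $v_4v_2$. Each $P(r_i)$ contains an arc of $K$ other than $r_Nr_1$.
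\end{proof}

\begin{claim}\label{base}
$F\cap A(D_0)$ is a $2$-deorientation of $D_0$.
\end{claim}

\begin{proof}
We check the assumptions of Lemma \ref{hub}. In $D_0-r$, no arc enters a vertex $y_v$, no arc leaves a vertex $x_v$ or $w_e$, and no arc joins two vertices of $V(G)$. So $D_0-r$ contains no circuit. The vertices $x_v$ and $w_e$ have in-degree $2$, and the vertices $v$ and $y_v$ have out-degree $2$. The required paths are the following, where $e=uv\in M$:
\begin{align*}
&\text{for } x_v: && r\,y_v\,v\,x_v &&\text{and} && r\,y_{v^+}\,x_v,\\
&\text{for } w_e: && r\,y_u\,u\,w_e &&\text{and} && r\,y_v\,v\,w_e,\\
&\text{for } v: && v\,x_v\,r &&\text{and} && v\,w_{e(v)}\,r,\\
&\text{for } y_v: && y_v\,v\,x_v\,r &&\text{and} && y_v\,x_{v^-}\,r.
\end{align*}
The pair of $v$ in $D_0$ is $P(X_v)$, and the pairs of $x_v,y_v$ and $w_e$ are the same in $D_0$ as in $D$. By Claim \ref{meets}, $F$ meets all of them.
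\end{proof}

The directed path $r_1y_ssx_sr_N$ of $D_1$ uses no arc of $K$. By Claim \ref{base} and Lemma \ref{long}, $F\cap A(D_1)$ is a $2$-deorientation of $D_1$.

The digraph $D$ arises from $D_1$ by $2n$ extensions at vertices of degree $3$. In the extension at $v$, the pairs of the new vertices are $P(v_1)$, $P(Y_v)$ and $P(v_5)$. In the extension at $v'$, they are $P(v_2)$, $P(v_3)$ and $P(v_4)$. By Claim \ref{meets}, Lemma \ref{triangle} applies at every step. Hence $F$ is a $2$-deorientation of $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Both problems are in NP, as connectivity can be tested in polynomial time. By Proposition \ref{nec} and Lemmas \ref{tocover} and \ref{todeor}, the minimum size of a $2$-deorientation of $D$ is $\tau(G)+\gamma$. So $\tau(G)\leq t$ if and only if $(D,t+\gamma)$ is a positive instance of $2$-ARC-DEORIENTATION. By Proposition \ref{arcvertex}, the same holds for $2$-VERTEX-DEORIENTATION. The theorem follows from Theorem \ref{vc} and Lemma \ref{type}.
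\end{proof}

\section{Higher connectivity and approximation}\label{higher}

We keep the notation of Section \ref{cubic}. In the first part we adapt the construction to all $k\geq 3$. In the second part we derive Theorem \ref{apx}.

\subsection{Arbitrary arc-connectivity}

We wish to add at least $k-2$ arcs in each direction to every cut, and exactly $k-2$ to the cuts given by $\mathcal{L}$. This is possible because any two members of $\mathcal{L}$ are disjoint or nested, so that $\mathcal{L}$ has a tree representation as in \cite{EG}.

Take a new vertex $p$, and new vertices $p_v$ and $q_v$ for all $v\in V(G)$. Join $q_v$ to $v_2,v_3,v_4$ and $p_v$. Join $p_v$ to $v_1,v_5$ and $p$. Join $p$ to every vertex of $D$ that lies in none of the sets $X_v$. These edges form a tree {\boldmath $T$} whose leaves are the vertices of $D$, and in which every new vertex has degree at least $4$.

For $X\in\mathcal{L}$, we define a set {\boldmath $\widehat X$} as follows. If $|X|=1$, then $\widehat X=X$. Further, $\widehat{Y_v}=Y_v\cup\{q_v\}$ and $\widehat{X_v}=X_v\cup\{p_v,q_v\}$. Exactly one edge {\boldmath $t_X$} of $T$ has precisely one end in $\widehat X$, and $X\mapsto t_X$ is a bijection from $\mathcal{L}$ to $E(T)$.

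For $k\geq 3$, let {\boldmath $H_k$} be the digraph on $V(T)$ that consists of the arcs of $D$ and, for each edge of $T$, of $k-2$ arcs in each direction between its ends.

\begin{lemma}\label{up}
$H_k$ is $(k-1)$-arc-connected, and every $2$-deorientation of $D$ is a $k$-deorientation of $H_k$.
\end{lemma}

\begin{proof}
Let $F$ be a $2$-deorientation of $D$ and let $\emptyset\neq Z\subsetneq V(T)$. Suppose first that $Z$ splits $V(D)$. Then $Z$ is entered by at least one arc of $D$ and by at least two arcs of $D^F$. As $T$ is connected, it is entered by at least $k-2$ further arcs, as required.

Otherwise, one of $Z$ and $V(T)-Z$, say $Z'$, contains only new vertices. As $Z'$ induces a forest in $T$, at least $4|Z'|-2(|Z'|-1)\geq 4$ edges of $T$ have precisely one end in $Z'$. So $d^-_{H_k}(Z)\geq 4(k-2)\geq k$.
\end{proof}

\begin{lemma}\label{down}
Given a $k$-deorientation $F$ of $H_k$, a vertex cover of $G$ of size at most $|F|-\gamma$ can be computed in polynomial time.
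\end{lemma}

\begin{proof}
Let $X\in\mathcal{L}$. Exactly $1+(k-2)=k-1$ arcs of $H_k$ cross the cut of $\widehat X$ in the direction opposite to $P(X)$. So $F$ contains an arc that crosses this cut in the direction of $P(X)$. This arc belongs to $P(X)$ or comes from the edge $t_X$.

For every $X\in\mathcal{L}$, replace each arc of $F$ that comes from $t_X$ by an arc of $P(X)$. As $X\mapsto t_X$ is a bijection, we obtain a set $F'\subseteq A(D)$ with $|F'|\leq |F|$. It meets $P(X)$ for all $X\in\mathcal{L}$, so Lemma \ref{tocover} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allk}]
The problem is in NP, and the case $k=2$ is part of Theorem \ref{two}. For $k\geq 3$, Lemmas \ref{todeor}, \ref{up} and \ref{down} show that $H_k$ is $(k-1)$-arc-connected and that the minimum size of a $k$-deorientation of $H_k$ is $\tau(G)+\gamma$. The statement follows from Theorem \ref{vc}.
\end{proof}

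\subsection{Approximation}

The additive term $\gamma$ does not depend on $k$ and is at most a constant multiple of $\tau(G)$. This gives our last result.

\begin{proof}[Proof of Theorem \ref{apx}]
Let $\varepsilon=\varepsilon_0/56$ and suppose that one of the problems has a polynomial-time $(1+\varepsilon)$-approximation algorithm. Given a simple cubic $2$-edge-connected graph $G$, run it on $D$ if $k=2$ and on $H_k$ if $k\geq 3$. In each case the optimum is $\tau(G)+\gamma$, so the output $F$ satisfies $|F|\leq(1+\varepsilon)(\tau(G)+\gamma)$.

We then compute a vertex cover $U$ of $G$ with $|U|\leq |F|-\gamma$. For $k=2$ this is possible by Propositions \ref{arcvertex} and \ref{nec} and Lemma \ref{tocover}, and for $k\geq 3$ by Lemma \ref{down}. As $G$ has a perfect matching, $\tau(G)\geq n/2$ and hence $\gamma\leq 13\tau(G)$. It follows that
\[
|U|\leq \tau(G)+\varepsilon(\tau(G)+\gamma)\leq (1+14\varepsilon)\tau(G)=\left(1+\frac{\varepsilon_0}{4}\right)\tau(G).
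\]
By Proposition \ref{ak2}, this implies P $=$ NP.
\end{proof}

\section{Conclusion}\label{conc}

We have shown that finding a minimum number of arcs to deorient is NP-hard for $k$-arc-connectivity for every $k\geq 2$, and for $2$-vertex-connectivity. With the result of \cite{BHK}, strong connectivity is thus the only tractable case of either problem, unless P $=$ NP.
\smallskip

A wide gap remains between Theorem \ref{apx} and the $2$-approximation algorithm in \cite{BHK}.

\begin{opprob}
Can a minimum $2$-deorientation be approximated in polynomial time within a constant factor smaller than $2$?
\end{opprob}

Our construction relies on the nontrivial $3$-edge-cuts around the sets $X_v$. Moreover, attaching the circuit $K$ does not preserve planarity. This leaves two natural classes in which the problem might be easier.

\begin{opprob}
What is the complexity of $2$-ARC-DEORIENTATION for planar digraphs, and for strongly connected orientations of cubic $3$-edge-connected graphs in which every $3$-edge-cut isolates a vertex?
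\end{opprob}

\end{document}
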